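\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\ep{\varepsilon}
\newcommand\EE{\mathbb{E}}

\title{A Converse to MacMahon's Formula \\ and \\ Gaussian Posets with Several Minimal Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite poset is Gaussian if the size generating functions of its bounded plane partitions
have a product form like those of MacMahon and Bender--Knuth.
An old conjecture says that connected Gaussian posets are minuscule.
We show that every element of a Gaussian poset has at most two upper and two lower covers.
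We then prove the conjecture for posets without a forked tail, allowing any number of minimal elements.
In particular, a poset whose generating functions are products of MacMahon's formulas
for rectangles with sides at least two is a disjoint union of rectangles.
The main tool is a $q$-adic expansion of the $q$-order polynomial near each of its roots.
\par
Mathematics Subject Classification: 06A07 (primary), 05A15, 05A30 (secondary)
\end{abstract}

\section{Introduction}

This paper concerns the question of which posets have a product formula for their bounded plane partitions.
Our aim is to recover the structure of a poset from the existence of such a formula.

For a finite poset $P$ and an integer $m\ge0$, put
$$
U_m(P;q)=\sum_\sigma q^{|\sigma|},\qquad |\sigma|=\sum_{t\in P}\sigma(t),
$$
where $\sigma$ runs over the order-reversing maps $P\to\{0,1,\dots,m\}$.
For a \emph{rectangle}, that is, a product of two chains, MacMahon \cite{MacMahon} proved
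\begin{equation}
\label{eq:MacMahon}
U_m([a]\times[b];q)=\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}}.
\end{equation}
The Bender--Knuth formula is the analogous identity for the shifted staircase.
Okada \cite{Okada} extended it to shifted double staircases, refining the enumeration of Hopkins and Lai \cite{HL},
but his statistic is in general not the size $|\sigma|$.
For the size itself there is a conjectural classification.
One calls $P$ \emph{Gaussian} if there are positive integers $h_1,\dots,h_p$, where $p=\#P$, such that
\begin{equation}
\label{eq:Gaussian}
U_m(P;q)=\prod_{i=1}^p\frac{1-q^{m+h_i}}{1-q^{h_i}}\qquad\text{for all } m\ge0 .
\end{equation}
Proctor \cite{Proctor1984} showed that the minuscule posets are Gaussian.
These are the rectangles, the shifted staircases, the propellers and two exceptional posets.
It is conjectured that there are no other connected Gaussian posets;
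see \cite{Proctor1984}, \cite[Exercise~3.172]{Stanley} and \cite[Remark~7.2]{RS}.

The closest earlier results are Stanley's necessary conditions \cite[Exercise~3.172]{Stanley}.
A connected Gaussian poset is graded, the $h_i$ are the ranks of its elements (counted from $1$),
and an element that covers a minimal element covers nothing else.
These conditions do not say that the minimal element is unique.
Our first result restricts the Hasse diagram at every rank.

\begin{theorem}
\label{thm:degree}
Let $P$ be a connected Gaussian poset with $c$ minimal elements.
Each element of $P$ covers at most two elements and is covered by at most two elements.
The part of the Hasse diagram between any two consecutive ranks
is a disjoint union of exactly $c$ paths and some cycles.
\end{theorem}

A \emph{forked tail} is a saturated chain $t_1<\dots<t_a$ with $a\ge2$ such that
$t_1$ is minimal, $t_a$ has at least two upper covers, and, for $i<a$,
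the element $t_{i+1}$ is the only upper cover of $t_i$ and $t_i$ is the only lower cover of $t_{i+1}$.
The minuscule posets without a forked tail are exactly the rectangles.
Our main theorem proves the conjecture for all posets without a forked tail.

\begin{theorem}
\label{thm:main}
For a finite poset $P$ without a forked tail, the following are equivalent.
\begin{enumerate}
\item[(a)] For infinitely many $m$, all zeros of $U_m(P;q)$ lie on the unit circle.
\item[(b)] $P$ is Gaussian.
\item[(c)] $P$ is a disjoint union of rectangles $[a]\times[b]$ with $a,b\ge1$.
\end{enumerate}
\end{theorem}

Condition (a) holds whenever $U_m(P;q)$ is, for infinitely many $m$, a quotient of products of factors $1-q^k$,
so it does not prescribe the shape of the formula.
(See \cite{BS} for a survey of such polynomials.)
The following consequence has no hypothesis on $P$ at all.

\begin{corollary}
\label{cor:converse}
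Let $a_i,b_i\ge2$ for $1\le i\le n$. If a finite poset $P$ satisfies
$$
U_m(P;q)=\prod_{i=1}^n U_m([a_i]\times[b_i];q)\qquad\text{for all } m\ge 0,
$$
then $P$ is a disjoint union of $n$ rectangles. If $n=1$, then $P\cong[a_1]\times[b_1]$.
\end{corollary}

Both statements fail at $q=1$.
By Proctor \cite{Proctor1983}, a shifted trapezoid has as many bounded plane partitions as a rectangle,
and its dual has no forked tail.
See \cite{Hopkins} for the known product formulas at $q=1$.

We do not prove the whole conjecture.
Posets with a forked tail, among them the shifted staircases, are outside the scope of Theorem~\ref{thm:main}.
For them we obtain only the necessary conditions in Theorem~\ref{thm:degree}
and Propositions~\ref{prop:join} and \ref{prop:conservation}.

The idea of the proof is as follows.
The function $U_m(P;q)$ is a polynomial in $q^m$, and (\ref{eq:Gaussian}) says that it vanishes at $q^m=q^{-r}$
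to an order equal to the number of elements of rank $r$.
We expand this condition in powers of $q$.
The coefficient of $q^k$ involves, apart from a harmless factor, only elements within $k$ ranks of $r$,
so we obtain local conditions on the Hasse diagram.
The first five coefficients, together with one further condition at $r=1$, are enough.

In Section~2 we set up the polynomial and prove that (a) implies (b).
Section~3 develops the expansion and proves Theorem~\ref{thm:degree}.
Section~4 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:converse}.

\section{The $q$-order polynomial and its roots}

In this section we turn the Gaussian property into the absence of poles in certain power series.

\subsection{A sum over order ideals}

For a finite poset $Q$, let $G(Q)$ and $\overline G(Q)$ be the size generating functions
of the order-reversing maps $Q\to\{0,1,\dots\}$ and of the strictly order-preserving maps $Q\to\{1,2,\dots\}$ respectively.
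We put
\begin{equation}
\label{eq:F}
F(z)=\sum_I z^{\#I}\,\overline G(I)\,G(P\setminus I),
\end{equation}
where $I$ runs over the order ideals of $P$.
The next formula is Brion's theorem \cite{Brion} for the order polytope, combined with Stanley's reciprocity.
We include a direct proof.

\begin{prop}
\label{prop:vertex}
For $m\ge0$ we have $U_m(P;q)=F(-q^m)$.
\end{prop}

\begin{proof}
The right hand side is the sum of $(-1)^{\#I}q^{|f|}$ over pairs $(I,f)$,
where $f:P\to\{0,1,\dots\}$ is strictly order-preserving with values $>m$ on $I$ and order-reversing on $P\setminus I$.
Fix a linear extension of $P$.
If $\max f>m$, take the first element at which the maximum is attained, and move it into or out of $I$.
This is a sign-reversing involution.
The remaining pairs have $I=\emptyset$ and $\max f\le m$.
\end{proof}

We use the following theorem of Ihara, Serre and Tate (see \cite{Lang}).
If an irreducible curve in $(\mathbb{C}^\times)^2$ contains infinitely many points whose coordinates are roots of unity,
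then it has an equation $z^aq^b=\omega$, where $a,b$ are integers and $\omega$ is a root of unity.

\begin{prop}
\label{prop:cyclotomic}
Let $\rho(t)$ be the largest number of elements in a chain with top $t$.
If $P$ satisfies condition (a) of Theorem~\ref{thm:main}, then
\begin{equation}
\label{eq:product}
F(z)=\prod_{t\in P}\frac{1+zq^{\rho(t)}}{1-q^{\rho(t)}} .
\end{equation}
In particular, $P$ and all of its connected components are Gaussian.
\end{prop}

\begin{proof}
By the theory of $P$-partitions \cite[Section~3.15]{Stanley},
$F(z)\prod_{i=1}^p(1-q^i)$ is a polynomial in $z$ and $q$.
Let $K(z,q)$ be one of its irreducible factors over $\mathbb{C}$ that involves $z$.
Since $F(0)\ne0$, at least two powers of $z$ occur in $K$.
So the number of nonzero roots of $K(-q^m,q)$, counted with multiplicity, tends to infinity with $m$,
while each multiplicity is bounded by the number of monomials of $K$.
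The polynomial $U_m(P;q)$ is monic with integer coefficients.
By (a) and Kronecker's theorem, the nonzero roots of $K(-q^m,q)$ are roots of unity for infinitely many $m$.
Thus the theorem quoted above applies to $K$, and
$$
F(z)=F(0)\prod_{i=1}^p(1+\omega_iq^{\beta_i}z)
$$
with rational numbers $\beta_i$ and roots of unity $\omega_i$.

The term of $I$ in (\ref{eq:F}) is $\prod_{t\in I}(zq^{\rho(t)})\cdot(1+O(q))$.
A subset of given size that minimizes the sum of $\rho$ is an order ideal.
Hence each power of $z$ has the same lowest term in $F(z)$ as in $\prod_t(1+zq^{\rho(t)})$.
Comparing the Newton polygons and their edge polynomials,
we see that the $\beta_i$ are the numbers $\rho(t)$ and that all $\omega_i$ equal $1$.
The value $F(0)$ is determined by $F(-1)=U_0(P;q)=1$.
Finally, $U_m$ is multiplicative over connected components, so each component satisfies (a).
\end{proof}

\subsection{Localization at a rank}

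From now on, all posets are disjoint unions of graded posets, so $\rho$ is the rank function.
This is no restriction, because a connected Gaussian poset is graded \cite[Exercise~3.172]{Stanley}.
Let $R_r=\rho^{-1}(r)$ and $N_r=\#R_r$. We write $P_{\le r}$ and $P_{>r}$ with the obvious meaning, and put
$$
\ep=1+z,\qquad \zeta=-z,\qquad u=z/\ep=1-\ep^{-1}.
$$

A \emph{filling} of $P$ is an order-preserving map to the alphabet
$$
0'<1'<2'<\cdots<2<1<0 .
$$
The terms of (\ref{eq:F}) correspond to fillings:
an element $t\in I$ with value $\rho(t)+g$ receives the letter $g'$,
and an element $t\notin I$ with value $g$ receives the letter $g$.
Fix a rank $r$, and weight the letters of an element of rank $r+k$ as follows:
$$
\begin{array}{c|cc}
 & g' & g\\ \hline
k\ge0 & zq^{k+g} & q^g\\
k<0 & q^g & z^{-1}q^{-k+g}
\end{array}
$$
Let $Z_r$ be $\ep^{-N_r}$ times the total weight of all fillings. Then
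$$
Z_r=\ep^{-N_r}F(zq^{-r})\prod_{\rho(t)<r}\big(zq^{\rho(t)-r}\big)^{-1},
$$
and this is a power series in $q$ whose coefficients are rational functions of $z$.
We call such a series \emph{regular} if none of its coefficients has a pole at $\ep=0$.
By (\ref{eq:product}) we have the following.

\begin{lemma}
\label{lem:regular}
If $P$ is Gaussian, then $Z_r$ is regular for every $r$.
\end{lemma}

At $r=1$, a pole can only come from elements that lie above two minimal elements.
For the quasisymmetric generating function of $P$, connectedness is detected by Liu and Weselcouch \cite{LW} in a related way.

\begin{prop}
\label{prop:join}
Let $P$ be Gaussian, let $J$ be the set of elements lying above at least two minimal elements,
and suppose that the least rank in $J$ is $r+1$.
Then there is no $j\in J\cap R_{r+1}$ such that $\{t:t<j\}$ is a disjoint union of two chains.
\end{prop}

\begin{proof}
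We consider $Z_1$. The \emph{value} of an element in a filling is the exponent of $q$ in the weight of its letter.
Values increase strictly on the primed ideal, where they are at least $\rho(t)-1$, and decrease weakly on its complement.
The poset $P\setminus J$ is a disjoint union of $c=N_1$ posets, each with a least element.
Call a filling \emph{light} if every $j\in J$ has value less than $\rho(j)-1$.

In a light filling all of $J$ is unprimed. Once the letters on $J$ are fixed, the sum splits into $c$ factors.
In each factor, take the first element $t$ of largest value, and add or remove its prime without changing its value.
This is again a filling.
Indeed, the elements below $t$ are primed with smaller values, so $t$ has value at least $\rho(t)-1$,
and an upper cover of $t$ in $J$ has value at most $\rho(t)-1$.
Hence each factor vanishes at $z=-1$, and the light fillings contribute a regular series to $Z_1$.

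If $j\in J$ has value at least $\rho(j)-1$, then every $t\le j$ has value at least $\rho(t)-1$.
The sum of the values is then at least
$$
\sum_{t\le j}(\rho(t)-1)\ \ge\ 2\binom r2+r=r^2 ,
$$
and the last inequality is an equality only for an element $j$ as in the statement.
For such a $j$, total value $r^2$ is attained exactly when the $2r$ elements below $j$ have the letter $0'$,
the element $j$ has the letter $0'$ or $r$, and all other elements have value $0$.
The other $c-2$ minimal elements may be primed or not.
So each such $j$ contributes $z^{2r}\ep^{-1}$ to the coefficient of $q^{r^2}$ in $Z_1$.
These poles cannot cancel, and we conclude by Lemma~\ref{lem:regular}.
\end{proof}

\section{Expansion at a rank}

In this section we expand $Z_r$ in powers of $q$.
The first two coefficients give Theorem~\ref{thm:degree} and a conservation law.

\subsection{A signed expectation}

Give the elements of $R_r$ independent letters, where $g'$ has signed probability $(1-q)q^gu$
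and $g$ has signed probability $(1-q)q^g(1-u)$.
Let $\EE$ denote the expectation, and put $y(g)=q^g$ and $y(g')=\zeta q^g$.
Then $\EE$ is a normalized Jackson integral over $[\zeta,1]$.
(For $q$-integrals over order polytopes, see Kim and Stanton \cite{KS}.)
In particular,
\begin{equation}
\label{eq:moments}
\EE[y^k]=\frac{1+\zeta+\dots+\zeta^k}{1+q+\dots+q^k}
\end{equation}
is regular. For a nonempty set $S\subset R_r$, let $\max S$ and $\min S$ be the largest and the smallest letter on $S$, and put
$$
M_S=y(\max S),\qquad A_S=1-M_S,\qquad B_S=1-y(\min S)/\zeta .
$$
Modulo $q$ only the letters $0'$ and $0$ occur.
For these letters, $A_S=\ep$ if all letters on $S$ are $0'$, and $A_S=0$ otherwise.
Likewise $B_S=\ep/z$ if all letters on $S$ are $0$, and $B_S=0$ otherwise.

For $t\in R_{r+1}$, let $D(t)$ be its set of lower covers, and write $A_t$ and $M_t$ for $A_{D(t)}$ and $M_{D(t)}$.
For $w\in R_{r-1}$, let $B_w$ be $B_S$ for its set $S$ of upper covers.
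Put $\alpha=q/(1-q)$.
The letters allowed at $t$ have total weight $1+\alpha A_t=(1-qM_t)/(1-q)$,
and those allowed at $w$ have total weight $1+\alpha B_w$. Therefore
\begin{equation}
\label{eq:Z}
(1-q)^{N_r}Z_r=\EE\Big[\prod_{t\in R_{r+1}}(1+\alpha A_t)\prod_{w\in R_{r-1}}(1+\alpha B_w)\cdot H^+H^-\Big].
\end{equation}
Here $H^+$ is the expected total weight of the ranks above $r+1$,
when the letters on $R_{r+1}$ are chosen independently with their normalized weights.
The factor $H^-$ is defined in the same way from the ranks below $r-1$.

An element $t\in R_{r+1}$ has a letter other than $0$ with probability $qA_t+O(q^2)$.
We sort the fillings by the order ideal $K$ of $P_{>r}$ generated by the elements of rank at least $r+2$ whose letter is not $0$.
This gives
\begin{equation}
\label{eq:H}
H^+=1+\sum_K H_K,\qquad H_K=q^{\#K}\prod_{t\in K\cap R_{r+1}}A_t+O(q^{\#K+1}),
\end{equation}
where $K$ runs over the nonempty order ideals of $P_{>r}$ with no maximal element in $R_{r+1}$.
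The dual formula holds for $H^-$, with $B_w$ in place of $A_t$.

Let $d^+(t)$ and $d^-(t)$ be the numbers of upper and lower covers of $t$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The coefficient of $q$ in (\ref{eq:Z}) is
$$
\sum_{t\in R_{r+1}}\ep u^{d^-(t)}+\sum_{w\in R_{r-1}}\frac{\ep}{z}(1-u)^{d^+(w)} .
$$
Since $zu=z-u$ and $(1-u)/z=1/z-(1-u)$, this differs by a Laurent polynomial in $z$ from the negative of
$$
\sum_{t\in R_{r+1}}\sum_{i=1}^{d^-(t)-1}u^i+\sum_{w\in R_{r-1}}\sum_{i=1}^{d^+(w)-1}(1-u)^i .
$$
By Lemma~\ref{lem:regular}, this polynomial in $u$ has no pole at $u=\infty$, so it is constant.
All its summands are convex on $[0,1]$, and strictly convex if $i\ge2$.
Hence $d^-(t)\le2$ and $d^+(w)\le2$. Moreover,
\begin{equation}
\label{eq:balance}
\#\{t\in R_{r+1}:d^-(t)=2\}=\#\{w\in R_{r-1}:d^+(w)=2\}.
\end{equation}
Call this number $n_r$; note that $n_1=0$.
The number of edges of the Hasse diagram between $R_r$ and $R_{r+1}$ is $N_{r+1}+n_r=N_r+n_{r+1}$.
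So $N_r-n_r=c$ for all $r$.
This bipartite graph therefore has $c$ more vertices than edges, and all its degrees are $1$ or $2$.
\end{proof}

\subsection{Rules of computation}

Assume now that all $d^\pm(t)$ are at most $2$.
We call $t$ a \emph{joint} if $d^-(t)=2$, and a \emph{pendant} if $d^-(t)=1$.

\begin{definition}
Let $\Gamma^+_r$ be the multigraph on $R_r$ with an edge $D(t)$ for each joint $t\in R_{r+1}$.
Dually, let $\Gamma^-_r$ have an edge joining the upper covers of each $w\in R_{r-1}$ with $d^+(w)=2$.
The rank $r$ is \emph{flat} if $\Gamma^+_r=\Gamma^-_r$.
\end{definition}

For a pair $e\subset R_r$, let $x^\pm_e$ be its multiplicity in $\Gamma^\pm_r$, and put $x_e=x^+_e-x^-_e$.
For $v\in R_r$, let $s_v$ be the number of pendants covering $v$, and put $\lambda_v=s_v+d^-(v)$.

If $e=\{v,v'\}$, then $\min e$ and $\max e$ are the letters of $v$ and $v'$ in some order. Hence
$$
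1-q\,y(\min e)/\zeta=\frac{(1-qy_v/\zeta)(1-qy_{v'}/\zeta)}{1-qM_e/\zeta},
$$
where $y_v$ is the value of $y$ at the letter of $v$.
Let $\EE_\lambda$ be the expectation obtained by multiplying the probabilities at each $v$ by
$(1-qy_v)^{s_v}(1-qy_v/\zeta)^{d^-(v)}$ and normalizing again.
By (\ref{eq:moments}), the normalizing constants are regular, and at $\ep=0$ the normalized multiplier is
\begin{equation}
\label{eq:tilt}
1+q\lambda_v(2-y_v)+O(q^2).
\end{equation}
Now (\ref{eq:Z}) shows that $Z_r$ is a regular series with constant term $1$ times
\begin{equation}
\label{eq:W}
W_r=\EE_\lambda\Big[\prod_e(1+\alpha A_e)^{x_e}\,b_e^{\,x^-_e}\cdot H^+H^-\Big],
\qquad
b_e=1-\frac{q\ep A_e}{(1-q)(\zeta-qM_e)} .
\end{equation}
Thus $W_r$ is regular if $P$ is Gaussian.
We write $\langle k,j\rangle$ for the coefficient of $q^k\ep^{-j}$ in the expansion at $\ep=0$.

\begin{lemma}
\label{lem:rules}
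\begin{enumerate}
\item[(1)]
Suppose that the union of $S_1,\dots,S_k\subset R_r$ has $n$ elements, and that $v$ lies in $k_v$ of these sets. Then
$$
\EE_\lambda[A_{S_1}\cdots A_{S_k}]
=\ep^ku^n\Big(1+q\sum_v(\lambda_v-1)+O(q\ep)\Big)+q\sum_v\ep^{k-k_v}u^{n-1}+O(q^2),
$$
where $v$ runs over the union.
\item[(2)]
Let $\varphi$ be a polynomial with regular coefficients in the quantities $y(\max S)$ and $y(\min S)$,
where $S$ runs over the subsets of a fixed set of $n\ge1$ elements.
Then $\EE_\lambda[\varphi]$ has poles of order at most $n-1$.
The same holds after multiplying $\varphi$ by any product of factors $b_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first term comes from the case where all $n$ letters are $0'$.
The second comes from the case where $v$ has the letter $1$ or $1'$, which has probability $q+O(q^2)$,
and the other letters are $0'$.

(2) Each element contributes at most a simple pole.
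Choose the first of the $n$ elements whose letter $g$ or $g'$ has the largest $g$, and add or remove its prime.
At $\ep=0$ this preserves all $y(\max S)$ and $y(\min S)$, and changes the sign of the leading coefficient of the probability.
So the pole of order $n$ cancels.

Each $b_e-1$ is divisible by $\ep$, and attaching an edge to a set adds at most one element to it.
So edges connected to the given set do not raise the bound.
In the same way, any other connected set of edges contributes a regular factor.
\end{proof}

We also need $H_K$ for $K=\{t,t',j\}$, where $j\in R_{r+2}$ is a joint covering $t$ and $t'$.
We denote it by $\delta_j$, and put $S=D(t)\cup D(t')$.
Summing over the letters of $t$ and $t'$, and then over the letter of $j$, we obtain
$$
1+\delta_j=\frac{\Phi(1)-\Phi(q^2M_S)}{(1-q)(1-qM_t)(1-qM_{t'})},
\qquad
\Phi(\theta)=\frac{\theta^3}{1+q+q^2}-\frac{q(M_t+M_{t'})\theta^2}{1+q}+q^2M_tM_{t'}\theta .
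$$
Here $\Phi(\theta)$ is the Jackson integral of $(s-qM_t)(s-qM_{t'})$ over $0\le s\le\theta$.
It follows that
\begin{equation}
\label{eq:delta}
\delta_j=q^3A_tA_{t'}\,(1+qM_t+qM_{t'})+q^4M_tM_{t'}A_S+O(q^5).
\end{equation}

\subsection{A conservation law}

Let $P$ be connected and Gaussian, with top rank $n$. We introduce four counts:
\begin{itemize}
\item $X_r$ is the number of pendants that cover a joint of rank $r$;
\item $Y_r$ is the number of covers $w<v$ with $v\in R_r$, $d^+(w)=1$ and $d^+(v)=2$;
\item $I_r$ is the number of covers $v<t$ with $v\in R_r$ and $d^+(v)=d^-(t)=1$;
\item $C_r$ is the number of double edges of $\Gamma^+_r$, or equivalently of $\Gamma^-_{r+1}$.
\end{itemize}
For $v\in R_r$, let $p^\pm_v$ be its degree in $\Gamma^\pm_r$, and put $\Delta_v=p^+_v-p^-_v$.

\begin{prop}
\label{prop:conservation}
\begin{enumerate}
\item[(1)] At every rank we have $\sum_v\Delta_v^2=\sum_ex_e^2$.
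\item[(2)] For $1\le r<n$ we have $X_{r+1}+Y_r+I_r-C_r=I_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:rules}\,(1) to (\ref{eq:W}). By (\ref{eq:balance}) we have $\sum_ex_e=0$.

(1) The coefficient $\langle2,2\rangle$ of $W_r$ is the sum of $x_ex_{e'}$ over unordered pairs of disjoint edges, so this sum is $0$.
Since $(\sum_ex_e)^2=0$, the sum of $x_ex_{e'}$ over pairs of adjacent edges is $-\frac12\sum_ex_e^2$.
This is equivalent to (1).

(2) Let $2\le r<n$. The coefficient $\langle2,1\rangle$ of $W_r$ has the following contributions.
\begin{itemize}
\item The factors $H^+$ and $H^-$ give $X_{r+1}-Y_{r-1}$.
\item Single edges give $\sum_ex_e\big(1+\sum_{v\in e}(\lambda_v-2)\big)=\sum_v\Delta_v\lambda_v$.
\item Pairs of disjoint edges give $0$, and pairs of adjacent edges give $\frac12\sum_ex_e^2$.
\item An edge $e$ together with a factor $b_{e'}$ gives
$-\sum_{e\cap e'=\emptyset}x_ex^-_{e'}=\sum_v\Delta_vp^-_v-\sum_ex_ex^-_e$.
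\end{itemize}
The total is $0$. We add $\sum_v\Delta_v^2-\sum_ex_e^2=0$ to it, and use
$$
\lambda_v+p^+_v=d^+(v)+d^-(v),\qquad
\sum_e\big(\tfrac12x_e^2+x_ex^-_e\big)=C_r-C_{r-1}.
$$
The result is
\begin{equation}
\label{eq:second}
X_{r+1}-Y_{r-1}+\sum_v\Delta_v\big(d^+(v)+d^-(v)\big)=C_r-C_{r-1}.
\end{equation}

Put $\eta^\pm_v=d^\pm(v)-1\in\{0,1\}$ and $s'_v=d^-(v)-p^-_v$.
Then $\Delta_v=\eta^+_v-\eta^-_v-s_v+s'_v$ and $\sum_v\Delta_v=0$.
So the sum in (\ref{eq:second}) equals
$$
\sum_v\big(s_v(1-\eta^+_v)-s_v\eta^-_v-s'_v(1-\eta^-_v)+s'_v\eta^+_v\big)=I_r-X_r-I_{r-1}+Y_r .
$$
Hence $X_{r+1}+Y_r+I_r-C_r$ does not depend on $r$.
For $r=1$ there are no joints in $R_2$ by (\ref{eq:balance}), so $X_2=Y_1=C_1=0$.
\end{proof}

\section{Gaussian posets without a forked tail}

In this section we show that every rank is flat, and deduce the main theorem.
Except in the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:converse},
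$P$ is a connected Gaussian poset without a forked tail, and $n$ is its top rank.
The ranks $1$ and $n$ are flat by (\ref{eq:balance}).

\subsection{The elements above a flat rank}

Let $1\le\ell<n$, and suppose that the ranks $1,\dots,\ell$ are flat.
We call the connected components of $P_{\le\ell+1}$ \emph{threads}.

\begin{lemma}
\label{lem:threads}
We have $X_{s+1}=Y_s=0$ for $s\le\ell$.
Each thread is isomorphic to $([a]\times[b])_{\le\ell+1}$ for some $a$ and $b$,
and exactly $I_1$ threads are chains.
\end{lemma}

\begin{proof}
If $\Gamma^+_s$ is a disjoint union of paths, then pendants can cover only the ends of these paths.
The graph $\Gamma^-_{s+1}$ is obtained from each path by listing its edges in order and adding the pendants at the two ends.
By induction and flatness, each thread has one minimal element,
and meets each $\Gamma^-_s$ with $s\le\ell+1$ in one path. In particular $C_s=0$ for $s\le\ell$.

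There are $I_1$ minimal elements with a single upper cover.
Their threads stay chains, since there is no forked tail. So $I_s\ge I_1$,
and Proposition~\ref{prop:conservation}\,(2) gives $X_{s+1}=Y_s=0$.

Any other thread starts with one pendant on each side.
Once a side fails to receive a pendant, it ends in a joint, and so it never receives a pendant again.
This describes the lower ranks of a rectangle.
\end{proof}

In particular, every pendant in a thread lies on one of its two \emph{arms} $[a]\times\{1\}$ and $\{1\}\times[b]$,
and the elements below it form a chain.

Let $j\in R_{\ell+2}$ be a joint covering $t$ and $t'$. We distinguish five types.
\begin{itemize}
\item If $D(t)\cap D(t')\ne\emptyset$, then $j$ is a \emph{square} when $t$ and $t'$ are both joints, and a \emph{border} otherwise.
\item If $D(t)\cap D(t')=\emptyset$, then $j$ is \emph{split}, \emph{mixed} or a \emph{bridge}
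according as two, one or none of $t$ and $t'$ are joints.
\end{itemize}
Thus $\{t,t'\}$ is an edge of $\Gamma^-_{\ell+1}$ exactly when $j$ is a square or a border.

\begin{prop}
\label{prop:key}
\begin{enumerate}
\item[(1)] No joint in $R_{\ell+2}$ is split or mixed.
\item[(2)] Each edge of $\Gamma^-_{\ell+1}$ between two joints is covered by exactly one square.
\item[(3)] The number of bridges equals the number of pendants that cover a square.
\end{enumerate}
\end{prop}

This is the main computation of the paper, and it is carried out in Subsection~4.3.

\subsection{Proof of the main theorem}

\begin{prop}
\label{prop:flat}
Every rank of $P$ is flat.
\end{prop}

\begin{proof}
Let $r$ be the least rank that is not flat. Then $2\le r<n$, and we apply the previous subsection with $\ell=r-1$.
Call an edge of $\Gamma^-_r$ a \emph{border edge} if it contains a pendant.
A thread that has pendants of rank $r$ on both of its arms has exactly $r$ elements of rank $r$.
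So two border edges can be adjacent only if $r=3$.

\emph{Step 1: there are no bridges.}
If $r\le3$, then $\Gamma^+_{r-1}$ has no adjacent edges. So there are no squares,
and the claim follows from Proposition~\ref{prop:key}\,(3).

Let $r\ge4$. By Proposition~\ref{prop:join}, no bridge connects two different threads.
Together with Proposition~\ref{prop:key}\,(1), this shows that the top of a chain thread is covered only by pendants.
It is covered by just one, as there is no forked tail.
Hence $I_r\ge I_1$, and Proposition~\ref{prop:conservation}\,(2) gives
$$
X_{r+1}\le C_r-Y_r .
$$
By Proposition~\ref{prop:key}, a double edge of $\Gamma^+_r$ comes from two borders or from two bridges.
In the first case, one vertex $v$ of the edge is a joint.
If $v$ were on a second edge of $\Gamma^-_r$, that edge would be covered by a square, and $v$ would have three upper covers.
So $v$ is an end of its path, and one of its two lower covers has no other upper cover.
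Thus the double edge also contributes $1$ to $Y_r$.

If there are $\beta$ bridges, we conclude that $X_{r+1}\le\beta/2$.
But $\beta\le X_{r+1}$ by Proposition~\ref{prop:key}\,(3), so $\beta=0$.

\emph{Step 2: we have $r=3$.}
We now know that $x_e=0$ unless $e$ is a border edge.
Proposition~\ref{prop:conservation}\,(1) becomes
$$
\sum_{\mathcal K}\Big(\sum_{e\in\mathcal K}x_e\Big)^2=0,
$$
where $\mathcal K$ runs over the maximal connected sets of border edges, each of which has at most two edges.
Since some $x_e$ is nonzero, we have $r=3$.
Each thread in which $x$ does not vanish meets $\Gamma^-_3$ in a path $v_1v_2v_3$,
and meets $\Gamma^+_3$ in a double edge $\{v_1,v_2\}$ and an isolated vertex $v_3$.
Let $N>0$ be the number of these threads.

\emph{Step 3: the case $r=3$ is impossible.}
We compute $W_3$ modulo $q^5$, and assign each element of $R_4$ to the thread below it.
First omit the terms $H_K$ for which $K$ contains a joint of rank $5$ whose lower covers belong to different threads.
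What remains is a product over the threads, each of which has at most three elements of rank $3$.

By Lemma~\ref{lem:rules}, each factor has poles of order at most $2$.
Its coefficient of $q$ is regular, and its coefficient of $q^2$ has at most a simple pole.
Its coefficient $\langle3,2\rangle$ can only come from $q^2x_ex_{e'}A_eA_{e'}$ with $e$ and $e'$ adjacent,
so it is $-1$ for the $N$ threads above and $0$ for the others.
Hence the product has $\langle3,2\rangle=-N$ and $\langle4,3\rangle=0$.

The omitted terms affect these two coefficients only through the joints of rank $5$ that lie above two disjoint edges of $\Gamma^+_3$.
Let $T$ be their number, and let $S$ be the union of the two edges for one of them.
By (\ref{eq:delta}), this joint contributes $1$ to $\langle3,2\rangle$ and
$$
1+\sum_{e\cap S=\emptyset}x_e
$$
to $\langle4,3\rangle$, where the $1$ comes from the term $q^4M_tM_{t'}A_S$.
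The last sum vanishes, because $S$ contains $v_2$ whenever it meets one of the $N$ threads.
So the regularity of $W_3$ gives $T-N=0$ and $T=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (c)$\Rightarrow$(b) follows from (\ref{eq:MacMahon}), and (b)$\Rightarrow$(a) is clear.
Assume (a). By Proposition~\ref{prop:cyclotomic}, we may assume that $P$ is connected and Gaussian, with top rank $n\ge2$.
By Proposition~\ref{prop:flat} and Lemma~\ref{lem:threads} with $\ell=n-1$, the poset $P$ is a single thread $([a]\times[b])_{\le n}$.
The graph $\Gamma^-_n$ is a path without edges, so $N_n=1$. Hence $P$ is a rectangle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
The poset $P$ is Gaussian, and (\ref{eq:product}) shows that $N_1=n$ and $N_2=2n$.
By Theorem~\ref{thm:degree}, each minimal element has at most two upper covers, hence exactly two.
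So $P$ has no forked tail, and Theorem~\ref{thm:main} applies.
A rectangle is determined by its rank sizes, which gives the last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

By Lemma~\ref{lem:threads}, there is a disjoint union $Q$ of rectangles with $Q_{\le\ell+1}\cong P_{\le\ell+1}$.
It satisfies (1) and (2), it has no bridges, and none of its pendants covers a joint.
Both $P$ and $Q$ are Gaussian, so for both of them
$$
W_\ell=\EE_\lambda\Big[\prod_{e\in\Gamma^-_\ell}b_e\cdot H^+H^-\Big]
$$
is regular. The two expressions differ only in $H^+$.
We compare their coefficients $\langle3,2\rangle$, $\langle3,1\rangle$, $\langle4,2\rangle$, $\langle4,1\rangle$ and $\langle5,2\rangle$.

Since $X_{\ell+1}=Y_{\ell-1}=0$, the terms of order $q^2$ in $H^+$ and $H^-$ are polynomials in single variables $y_v$.
The terms of order $q^3$ in $H^-$ have expectations with at most simple poles, because the rank $\ell-1$ is flat.
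So products of a nonconstant term of $H^+$ and a nonconstant term of $H^-$ are regular in order $q^4$,
and have no double pole in order $q^5$ once (1) is known.
We may therefore ignore $H^-$.
The terms $H_K$ with $\#K\le3$ other than the $\delta_j$ are polynomials in one variable $y_v$, and give regular contributions.

\emph{Orders $q^3$ and $q^4$.}
By (\ref{eq:delta}) and Lemma~\ref{lem:rules}, a joint $j\in R_{\ell+2}$ contributes the following through $\delta_j$.
A star marks an entry that we do not need.
$$
\begin{array}{l|cccc}
 & \langle3,2\rangle & \langle3,1\rangle & \langle4,2\rangle & \langle4,1\rangle\\ \hline
\text{split} & 1 & * & * & *\\
\text{mixed} & 0 & -1 & -1 & *\\
\text{square} & 0 & -1 & 0 & \theta\\
\text{border} & 0 & 0 & 0 & 0\\
\text{bridge} & 0 & 0 & 0 & 1
\end{array}
$$
Here $\theta$ depends only on $P_{\le\ell+1}$ and on the two lower covers of $j$.

To check the table, note that the term of order $q^3$ has expectation $\ep^2u^{\#S}$.
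The term $q^4M_tM_{t'}A_S$ has expectation $q^4(1-\ep)^2\ep u^{\#S}+O(q^5)$.
This accounts for $-1$ in $\langle4,2\rangle$ if $\#S=3$, and for $1$ in $\langle4,1\rangle$ if $\#S=2$.
For a square or a border with $\#S\ge2$, it is cancelled by the term $q^4u^{\#S-1}$,
which Lemma~\ref{lem:rules}\,(1) assigns to the common element of $D(t)$ and $D(t')$.
A border with $\#S=1$ gives a regular contribution.
The factors $b_e$ affect only $\theta$ and the stars.

The coefficient $\langle3,2\rangle$ shows that no joint is split.
By (\ref{eq:H}), the terms $H_K$ with $\#K=4$ then have no double pole in order $q^4$.
So $\langle4,2\rangle$ shows that no joint is mixed, which proves (1).
Now $\langle3,1\rangle$ shows that $P$ and $Q$ have the same number of squares.

\emph{Order $q^5$.}
We compute the contributions to $\langle5,2\rangle$.

First consider $\delta_j$. For a border or a bridge there is no double pole, by Lemma~\ref{lem:rules}\,(2).
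For a square, let $S$ be the path $v_1v_2v_3$.
The double pole in order $q^4$ is the sum of two terms.
One is $+1$, where $v_2$ has the letter $1$ or $1'$ and the other two letters are $0'$.
The other is $-1$, where all three letters are $0'$.
A factor $b_e$ with $e\cap S=\emptyset$ multiplies both terms by the same series.
A factor $b_e-1$ with $e\cap S\ne\emptyset$ leaves no double pole in order $q^5$, since $v_2$ lies on no third edge.
By (\ref{eq:tilt}), the dependence of $\langle5,2\rangle$ on $\lambda$ is therefore
$$
(\lambda_{v_1}+2\lambda_{v_2}+\lambda_{v_3})-(\lambda_{v_1}+\lambda_{v_2}+\lambda_{v_3})=\lambda_{v_2}.
$$
As $v_2$ is an interior vertex of a path, $\lambda_{v_2}=2$.
So every square contributes the same constant, and these contributions agree for $P$ and $Q$.

Next let $\#K=4$. If $K$ contains no joint of rank $\ell+2$, then $H_K$ depends on one letter,
or is a product of two polynomials in single variables. It gives no double pole.
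Otherwise $K$ consists of such a joint $j$, its lower covers $t,t'$, and one more element.

Extend $y$ to the letters at rank $\ell+k$ by $y(g)=q^g$ and $y(g')=\zeta q^{k+g}$.
The letters other than $0$ at the additional element have total weight $\alpha(1-\xi)$,
where $\xi=O(q)$ is the value of $y$ at the largest letter on its lower covers. Hence
$$
H_K=\alpha\delta_j+q^5\chi+O(q^6),
$$
and $\alpha\delta_j$ has no double pole in order $q^5$ by the table.
To find $\chi$ we may assume that the letters on $S$ are $0$ or $0'$, and $\chi$ vanishes unless all of them are $0'$.
In that case $j$ has the letter $1$, and each of $t$ and $t'$ has the letter $1$ or $0'$, with relative weights $1$ and $z$.
\begin{itemize}
\item If the additional element is a pendant, then $\chi$ is $-\ep^2$ or $-\ep(1+z\zeta)$.
Both are divisible by $\ep^2$, so there is no double pole.
\item If it is a second joint covering $t$ and $t'$, then $\chi=-(1+2z+z^2\zeta)=z^2\ep-\ep^2$.
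The expectation $\chi u^{\#S}$ contributes $-1$ to $\langle5,2\rangle$ for a square, and $0$ for a border or a bridge.
\end{itemize}

Finally let $\#K=5$. By (\ref{eq:H}), the expectation is $\ep^ku^{k'}$ in lowest order,
where $k=\#(K\cap R_{\ell+1})$ and $k'$ is the number of elements of $R_\ell$ below $K$.
Each joint of $K\cap R_{\ell+1}$ lies below a square or a border in $K$.
So $k'-k\ge2$ would require two such elements with disjoint pairs of lower covers, and hence $\#K\ge6$.

We conclude that $\langle5,2\rangle$ for $P$, minus the same coefficient for $Q$,
is minus the number of pairs of squares with the same lower covers.
So there is no such pair. Since $P$ and $Q$ have the same number of squares, (2) follows.

\emph{The coefficient $\langle4,1\rangle$.}
By (2), the entries $\theta$ have the same sum for $P$ and $Q$.
Each bridge contributes $1$.
By (\ref{eq:H}), a term $H_K$ with $\#K=4$ has a pole in order $q^4$ only if $K$ contains a square.
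By (2) and $X_{\ell+1}=0$, the fourth element of $K$ is then a pendant covering this square, and the contribution is $-1$.
Neither kind of term occurs for $Q$. This proves (3), and the proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:main} are complete.
\hfill\qedsymbol

\end{document}
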